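\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definitionn}[theorem]{Definition}
\newtheorem{examplee}[theorem]{Example}
\newenvironment{definition}{\begin{definitionn}\em}{\end{definitionn}}
\newenvironment{example}{\begin{examplee}\em}{\end{examplee}}
\newenvironment{proof}{\noindent{\bf Proof.} }{\ $\Box$\medskip}
\newcommand{\CL}{{\bf CL5}}

\title{A short proof of the soundness and completeness\\ of the cirquent calculus CL5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of Japaridze's theorem that the cirquent calculus \CL\ is sound and complete for abstract resource semantics and for computability logic, and that its theorems are the instances of binary tautologies. The original proof imports its hardest part, completeness for computability logic, from a theorem about the stronger system {\bf CL2}. We replace that part by a direct argument with games in which each player may name one number. The environment names a fresh number at every literal occurrence and never moves again. The machine's replies determine a matching of those occurrences, and the failure of this matching tells us how to make the machine lose. The argument covers all cirquents, and yields a single constant interpretation refuting every unprovable one.
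\end{abstract}

\section{Introduction}

Cirquent calculus, introduced by Japaridze in \cite{Cirq}, is a relative of sequent calculus in which several sequents may have a formula occurrence in common. Its contraction-free system is called \CL. The main result of \cite{Cirq}, spread over Sections 7--9 of that paper, identifies the theorems of \CL\ with the instances of binary tautologies, with the trivialities of abstract resource semantics and, in the case of formulas, with the valid principles of computability logic \cite{Jap03}. The extension of the last equivalence to all cirquents is announced there without proof.

The difficult implication goes from validity to provability. A formula is valid if, for each interpretation of its atoms as games, some machine wins it. The machine may depend on the interpretation, so a counterexample has to defeat all machines at once. In \cite{Cirq} the problem is translated into the system {\bf CL2}, whose completeness is the subject of \cite{CL2}, which in turn builds on \cite{CL1}. Xu and Liu \cite{XL} follow the same route for an extension of \CL.

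Later work deals with games more directly, in richer languages. Mezhirov and Vereshchagin \cite{MV} study abstract resource semantics alongside Blass's and Japaridze's game semantics. In \cite{From}, computability logic and abstract resource semantics are shown to agree on a much wider class of cirquents. Completeness theorems for cirquent calculi with recurrences and with choice connectives are proved in \cite{Taming} and \cite{CL18}. The closest antecedent of our argument is Part II of \cite{Taming}. There the environment follows a counterstrategy that makes fresh numeric moves forever, and freshness ensures that each copy of a literal has at most one ``opposite'' copy. This refutes uniform validity. A further step refutes validity, using games that depend on a variable.

We borrow the idea of fresh moves and opposite copies, and observe that one move per occurrence is enough. The environment can then make all its moves at the outset, without looking at the machine. Defeating a machine now requires fixing the winners of only finitely many outcomes, and with fresh numbers these outcomes never concern another machine. Thus the same freshness that produces the matching also handles non-uniformity. We need no auxiliary calculus, no choice connectives, no interactive counterstrategy and no variable carrying the code of a machine. The resulting proof is Subsection \ref{sdiag}. Building games by diagonalizing against strategies goes back to Blass \cite{Bla92}, who obtained the instances of binary tautologies from infinite games by a transfinite construction. Our construction is a finite extension argument of the Kleene--Post kind \cite{KP}.

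The remaining implications are proved with known ideas: the decomposition of cirquents from \cite{Cirq}, the tracing of literal occurrences through a proof (compare \cite{Deep}), and the copycat strategy. Working with matchings throughout lets us drop the normal binary tautologies of \cite{Cirq} and the preservation lemmas that accompany them. Only definitions are taken from the literature; no earlier theorem is used.

\section{Cirquents and their rules}

{\bf Formulas} are built from {\bf literals} $P$ and $\neg P$, where $P$ is an atom, by means of $\wedge$ and $\vee$. The negation of an arbitrary formula is computed by De Morgan's laws and $\neg\neg P=P$. A {\bf cirquent} consists of a finite sequence of formulas, its {\bf pool}, and a finite sequence of {\bf groups}, each a set of positions in the pool. As in \cite{Cirq}, the words {\bf oformula}, {\bf ogroup} and {\bf oliteral} refer to particular occurrences. An occurrence of $\neg P$ counts as one, negative, oliteral. A formula is identified with the cirquent having it as the only oformula and having one ogroup, which contains it.

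The system \CL\ has the following rules, read from premises to conclusion.
\begin{description}
\item[Axioms.] The empty cirquent; and, for each formula $F$, the {\bf identity axiom}, with pool $\langle\neg F,F\rangle$ and one ogroup containing both oformulas.
\item[Mix.] Place two cirquents side by side.
\item[Exchange.] Swap two adjacent oformulas or two adjacent ogroups, preserving membership.
\item[Weakening.] Insert a new oformula that belongs to no ogroup, or add an existing oformula to an ogroup.
\item[Duplication.] Replace an ogroup by two adjacent copies of it, or conversely.
\item[$\vee$-introduction.] Replace adjacent oformulas $F,G$ by $F\vee G$, which goes into the ogroups that contained at least one of them.
\item[$\wedge$-introduction.] Suppose $F,G$ are adjacent, no ogroup contains both, and the ogroups containing either come in adjacent pairs, the first with $F$ and the second with $G$. Replace each pair by its union. Then replace $F,G$ by $F\wedge G$, which goes into exactly these unions.
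\end{description}

\section{Abstract resource semantics}

An {\bf assignment} for a cirquent $C$ declares each oliteral true or false, with no constraint between different oliterals. Oformulas are evaluated by the usual tables for $\wedge$ and $\vee$. A group is true if it contains a true oformula, and $C$ is true if all its groups are. Truth is {\bf monotone}: a false cirquent stays false when more oliterals are made false.

\begin{definition}\label{triv}
A {\bf matching} of $C$ is a set $\mu$ of disjoint pairs of oliterals, each pair being of the form $\{\neg P,P\}$. An assignment {\bf respects} $\mu$ if no pair of $\mu$ has both members false. The matching is {\bf trivializing} if $C$ is true under every assignment respecting it. A cirquent is {\bf trivial} if it has a trivializing matching.
\end{definition}

This is the notion of triviality from Section 8 of \cite{Cirq} in different words. There the oliterals $\neg P$ and $P$ are an input port $X$ and an output port $Y$, and matchings are called monogamous arrangements. A situation ${\bf s}$ gives values to the atom occurrences, so the consistency condition ${\bf s}(X)\leq{\bf s}(Y)$ says that $\neg P$ and $P$ are not both false.

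\begin{theorem}\label{ars}
The theorems of \CL\ are exactly the trivial cirquents.
\end{theorem}

\begin{proof}
{\em Soundness.} We use induction on proofs. The empty cirquent has no groups and is trivial. In an identity axiom, match the $k$th oliteral of $\neg F$ with the $k$th oliteral of $F$, for every $k$. Under a respecting assignment, $F$ and $\neg F$ are not both false, by induction on $F$. Indeed, if $G\wedge H$ is false, then $G$ or $H$ is false, so $\neg G\vee\neg H$ is true; the case of $\vee$ is symmetric.

In every other rule, each oliteral of a premise reappears exactly once in the conclusion. So the conclusion inherits the matching of its premise, or the union of two matchings in the case of mix. This matching is trivializing, because an assignment making the premises true makes the conclusion true. Only $\wedge$-introduction needs a comment: if both ogroups of a merged pair are true, then either one of them contains a true oformula other than $F,G$, or both $F$ and $G$ are true.

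\medskip
{\em Completeness.} Let $\mu$ be trivializing for $C$. We use induction on the number of occurrences of $\wedge$ and $\vee$ in the pool. If some oformula is $F\vee G$ or $F\wedge G$, form $C'$ by splitting it into $F,G$ and rewriting each ogroup that contained it:
\[
\Sigma\cup\{F\vee G\}\ \mapsto\ \Sigma\cup\{F,G\};\qquad\quad
\Sigma\cup\{F\wedge G\}\ \mapsto\ \Sigma\cup\{F\},\ \ \Sigma\cup\{G\}.
\]
Then $C$ follows from $C'$ by one rule. The two cirquents have the same oliterals and are true under the same assignments. So $\mu$ is trivializing for $C'$, and the induction hypothesis applies.

Suppose the pool consists of literals. Every ogroup contains a pair of $\mu$, since otherwise making exactly its members false would respect $\mu$ and falsify $C$. Choose such a pair for each ogroup. Distinct pairs are disjoint, so we may mix one identity axiom for each distinct chosen pair, taking the empty axiom if there are none. Duplicate the groups until there is one for each ogroup of $C$. Weakening supplies the missing oliterals and memberships, and exchange puts everything in order.
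\end{proof}

\section{Binary tautologies}

A classical model induces an assignment in the obvious way, and a cirquent true under all such assignments is a {\bf tautology}. A cirquent is {\bf binary} if no atom occurs more than twice in its pool. Its {\bf instances} are obtained by substituting formulas for atoms.

\begin{theorem}\label{bin}
The trivial cirquents are exactly the instances of binary tautologies.
\end{theorem}

\begin{proof}
($\Longrightarrow$:) Let $\mu$ be trivializing for $C$. Give each pair of $\mu$, and each unmatched oliteral, a new atom of its own, keeping the negation signs. The resulting cirquent $B$ is binary and has $C$ as an instance. A classical model for $B$ induces an assignment respecting $\mu$, so $B$ is a tautology.

($\Longleftarrow$:) Let $B$ be a binary tautology. Its pairs of complementary oliterals form a matching. If an assignment respects this matching, then $P$ and $\neg P$ never both have false occurrences. Hence some classical model falsifies all the oliterals false under the assignment. As $B$ is true in that model, it is true under the assignment by monotonicity. So $B$ is trivial, and provable by Theorem \ref{ars}. A substitution applied throughout a proof gives a proof. Thus every instance of $B$ is provable, and therefore trivial.
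\end{proof}

\section{Computability logic}

\subsection{Games and validity}

We recall the definitions from \cite{Begin}. The players are the machine $\top$ and the environment $\bot$. A {\bf move} is a string, and a {\bf run} is a finite or infinite sequence of moves, each labeled with a player. A {\bf constant game} specifies the legal runs and the winner of each run. A run is legal iff all its nonempty finite initial segments are. A special move $\spadesuit$ is never legal, and an illegal run is lost by the player who made the first illegal move.

Let $\neg\Gamma$ be the run $\Gamma$ with its labels reversed. A run $\Gamma$ is legal in the game $\neg A$ iff $\neg\Gamma$ is legal in $A$. It is won by $\top$ in $\neg A$ iff $\neg\Gamma$ is won by $\bot$ in $A$.

For a player $\wp$, a run $\Delta$ is a {\bf $\wp$-delay} of $\Gamma$ if each player makes the same sequence of moves in both runs and, whenever the $n$th move of $\wp$ comes after the $k$th move of the adversary in $\Gamma$, it does so in $\Delta$. A constant game is {\bf static} if, for both players $\wp$, every $\wp$-delay of a run won by $\wp$ is won by $\wp$. A general game is a family of constant games indexed by valuations of variables, and is static if all its members are. An {\bf interpretation} $^*$ assigns a static game $P^*$ to every atom $P$. It is {\bf constant} if these games do not depend on the valuation.

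The games $A\wedge B$ and $A\vee B$ consist of parallel plays of $A$ and $B$, whose moves carry the prefixes ``$1.$'' and ``$2.$''. To win, $\top$ must win both plays or at least one, respectively. Likewise, for a cirquent $C$, the game $C^*$ consists of parallel plays of all the oformulas, and $\top$ must win at least one play in every group \cite[Section 9]{Cirq}.

Let us unfold these definitions. Each oliteral $x$ has an {\bf address}, the string of prefixes leading to it, and no address is an initial segment of another. Making the move $\alpha$ {\bf in} $x$ means making the move that consists of this address followed by $\alpha$. Write $\Gamma^x$ for the run formed by the moves of $\Gamma$ made in $x$, with the address removed. Write $x^*$ for $P^*$ or $\neg P^*$, according as $x$ is $P$ or $\neg P$. On each valuation:
\begin{itemize}
\item $\Gamma$ is legal in $C^*$ iff each of its moves is made in some oliteral and each $\Gamma^x$ is legal in $x^*$.
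\item A legal $\Gamma$ is won by $\top$ iff $C$ is true under the assignment that makes $x$ true exactly when $\top$ wins $\Gamma^x$ in $x^*$.
\end{itemize}
We use only these two properties. They also hold for the usual game $F^*$ of a formula, where addresses carry no pool index.

A {\bf machine} is a deterministic Turing machine that can read the valuation and the run so far, and can make moves. The environment may make any finite number of moves at each step. The machine {\bf wins} a game if, on every valuation, all the runs that can arise are won by $\top$. A cirquent $C$ is {\bf valid} if for every $^*$ some machine wins $C^*$. It is {\bf uniformly valid} if one machine wins $C^*$ for every $^*$.

\subsection{From a matching to a strategy}

\begin{lemma}\label{copy}
Every trivial cirquent is uniformly valid.
\end{lemma}

\begin{proof}
Let $\mu$ be trivializing for $C$. The machine reads the environment's moves in order, and repeats every move made in a matched oliteral in the partner of that oliteral. It makes no other moves. Call a run a {\bf copycat run} if, in each matched oliteral, the moves of $\top$ are exactly the moves of $\bot$ in its partner, in the same order and each later than its original, and $\top$ moves nowhere else. All runs of our machine are copycat runs. Fix an interpretation and a valuation. We claim:
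\begin{equation}\label{pair}
\mbox{\em In a copycat run $\Gamma$, legal or not, $\top$ wins $\Gamma^x$ or $\Gamma^y$ for each $\{x,y\}\in\mu$.}
\end{equation}
Say $x$ is $\neg P$ and $y$ is $P$. Each player has the same sequence of moves in $\neg\Gamma^x$ as in $\Gamma^y$. If the environment's $n$th move in $x$ comes after the machine's $k$th move in $x$, then the copy of the former comes after the original of the latter. So $\Gamma^y$ is a $\top$-delay of $\neg\Gamma^x$. If $\top$ loses $\Gamma^x$ in $\neg P^*$, then it wins $\neg\Gamma^x$ in the static game $P^*$, and hence wins $\Gamma^y$. This proves (\ref{pair}).

By (\ref{pair}) and the choice of $\mu$, every legal copycat run is won by $\top$. It remains to check that $\top$ never makes the first illegal move. Suppose it does, in an oliteral $y$ with partner $x$. Cut the run just after that move, append a move $\spadesuit$ by $\bot$ in $y$, and then append all the copies still outstanding. The result is a copycat run. In it $\top$ is the first to move illegally in $y$. It is also the first to do so in $x$, where a legal position is followed only by moves of $\top$, including $\spadesuit$. So $\top$ loses in both, contrary to (\ref{pair}).
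\end{proof}

\subsection{From a strategy to a matching}\label{sdiag}

Let $W$ be a set of triples $(P,a,b)$, where $P$ is an atom and $a,b\geq0$ are integers. Interpret $P$ as the following constant game $P^W$:
\begin{quote}
Each player may make at most one move, at any time, and the move must be a positive integer. Let $a$ be the move of $\top$ and $b$ the move of $\bot$, with $0$ standing for no move. Then $\top$ wins iff $(P,a,b)\in W$.
\end{quote}
This game is static. Whether a move breaks the rules depends only on its author's own sequence of moves, so a delay preserves legality and the triple $(P,a,b)$. Also, if the first offence is by the adversary of $\wp$, all offences of $\wp$ come after it, and they still do in a $\wp$-delay. Note that legality does not depend on $W$.

\begin{lemma}\label{diag}
There is a set $W$ such that, for every nontrivial cirquent $C$, no machine wins $C^W$.
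\end{lemma}

\begin{proof}
Fix a valuation. List all pairs $(C,M)$ of a nontrivial cirquent and a machine, and devote one stage to each. Every stage defines finitely many triples and puts some of them into $W$. Nothing else enters $W$.

At the stage for $(C,M)$, choose distinct positive integers $c_x$, one for each oliteral $x$ of $C$, larger than all numbers in the triples of earlier stages. Let the environment play $c_x$ in each $x$ at the start and then remain silent. This determines a run of $M$, which does not depend on $W$. If the run is illegal, the offender is $M$, which loses whatever $W$ is, and the stage ends. Otherwise let $d_x$ be the move of $M$ in $x$, or $0$ if there is none, and define
\[
\tau_x=\begin{cases}(P,d_x,c_x)&\text{if $x$ is $P$,}\\ (P,c_x,d_x)&\text{if $x$ is $\neg P$.}\end{cases}
\]
Thus $M$ loses in a positive $x$ iff $\tau_x\notin W$, and in a negative $x$ iff $\tau_x\in W$.

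Two oliterals of the same sign have different triples, because their numbers $c_x$ differ. Hence
\[
\mu=\bigl\{\{x,y\}\ :\ x\neq y,\ \tau_x=\tau_y\bigr\}
\]
is a matching. As $C$ is nontrivial, some assignment respects $\mu$ and makes $C$ false. Put into $W$ the triples of the negative oliterals that are false under this assignment. This ends the stage.

Now consider the finished set $W$. By the choice of the $c_x$, no triple belongs to two stages. At the stage for $(C,M)$, the machine loses in every false negative oliteral, whose triple we put into $W$. It also loses in every false positive oliteral $x$. For $\tau_x$ could have entered $W$ only as the triple of a false negative oliteral $y$ of this stage, and then $\{x,y\}$ would be a pair of $\mu$ with both members false. By monotonicity, $M$ loses this run of $C^W$.
\end{proof}

\begin{example}
Let $C$ be $\neg P\vee(P\wedge P)$, and let the environment play $1,2,3$ in its three oliterals. The triples are $(P,1,d_1)$, $(P,d_2,2)$ and $(P,d_3,3)$. The machine can make the first coincide with the second or with the third, but not with both. Put the first triple into $W$ and leave out any that differ from it. The machine then loses in $\neg P$ and in at least one conjunct.
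\end{example}

We can now state the main theorem in full.

\begin{theorem}\label{main}
For every cirquent $C$, and in particular for every formula, the following are equivalent:
\begin{enumerate}
\item $C$ is provable in \CL;
\item $C$ is trivial;
\item $C$ is an instance of a binary tautology;
\item $C$ is uniformly valid in computability logic;
\item $C$ is valid in computability logic.
\end{enumerate}
Moreover, there is one constant interpretation under which no unprovable cirquent is won by any machine.
\end{theorem}

\begin{proof}
Clauses 1--3 are equivalent by Theorems \ref{ars} and \ref{bin}. Lemma \ref{copy} leads from 2 to 4, and 4 plainly implies 5. Lemma \ref{diag} leads from 5 to 2 and gives the last assertion.
\end{proof}

\section{What else does the proof give?}

The set $W$ can be taken to be $\Delta_2$, which is the complexity bound obtained for the counterexamples in \cite{CL2}. Triviality is decidable, so the stages can be listed effectively. If $C$ has $n$ oliterals, a halting oracle finds the first $n+1$ moves of $M$, or all its moves if there are fewer, and this is all a stage needs. If we also require $c_x>t$ at stage $t$, then membership of $(P,a,b)$ is settled by stage $\max(a,b)$.

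Lemma \ref{diag} uses nothing about machines except that they are deterministic and countable in number. With a suitable $W$, completeness therefore persists for any countable class of strategies, such as the machines with arithmetical oracles.

Finally, later papers such as \cite{From,CL18} dispense with $\spadesuit$. They require instead that, in a static game, a player who is not the first offender in a run does not become so by delaying its moves. Theorem \ref{main} holds under this convention too. We checked the requirement for $P^W$ above, and it is preserved by negation. In the last paragraph of the proof of Lemma \ref{copy}, append only the outstanding copies, and call the result $\Delta$. Then $\bot$ is not the first offender in $\Delta^x$. Hence $\top$ is not the first offender in $\neg\Delta^x$, nor in its $\top$-delay $\Delta^y$, which is again a contradiction.

\end{document}
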